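\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The critical case and sharp asymptotics at the transition from ergodic to explosive behavior in a family of stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birrell, Herzog and Wehr introduced a family of quadratic stochastic differential equations which is ergodic when $\alpha_2>\alpha_1$ and can explode when $\alpha_2<\alpha_1$. We show that the critical system $\alpha_1=\alpha_2$ is ergodic, and that convergence to equilibrium is exponential and uniform in the initial condition for all $\alpha_2\ge\alpha_1$, even with degenerate noise. For $\alpha_2<\alpha_1$, explosion is almost sure exactly when the noise is nondegenerate. For nondegenerate noise we find the exact asymptotics of the invariant density, which acquires a logarithmic correction at the critical point. We also show that in the plane the mean explosion time diverges like an identified constant times $(\alpha_1-\alpha_2)^{-1/2}$. The results extend to every dimension.
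\end{abstract}

\noindent{\footnotesize\textbf{Key Words:} Noise-Induced Stabilization, Explosion, Invariant Measures, Time Reversal, Lyapunov Densities, Degenerate Noise.}

\section{Introduction}

Noise can prevent a dynamical system from blowing up by pushing it off its explosive trajectories. Whether it succeeds depends on how strongly these trajectories repel their neighbors, and the question is hardest when the repulsion vanishes to first order. This paper treats a family of equations in which that happens at a critical value of a parameter.

Stability of such systems is usually proved by gluing local Lyapunov functions \cite{AKM,BHW,HM1,HM2}. We work instead with the adjoint of the generator and exhibit one explicit density which is almost invariant. The idea of replacing a Lyapunov function by a density is due to Rantzer \cite{Ra}, with a stochastic version by van Handel \cite{vH}. Non-explosion criteria based on a reference measure appear in \cite{GT,St}. Our Feynman--Kac treatment of the stationary equation is close in spirit to the lower bound of \cite{HM2}.

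Fix $n\ge1$, $a_1,a_2\in\R$, $\alpha_1,\alpha_2>0$, $\kappa_1\ge0$ and $\kappa_2>0$. We consider, for $Z_t=(X_t,Y_t)\in\R\times\R^n$,
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=(a_1X_t-\alpha_1X_t^2+|Y_t|^2)\,dt+\sqrt{2\kappa_1}\,dB^{(1)}_t,\\
dY_t&=(a_2Y_t-\alpha_2X_tY_t)\,dt+\sqrt{2\kappa_2}\,dB^{(2)}_t,
\end{aligned}
\end{equation}
with independent standard Brownian motions $B^{(1)}$ in $\R$ and $B^{(2)}$ in $\R^n$. The case $n=1$ is the family of Birrell, Herzog and Wehr \cite{BHW}, which comes from the turbulent transport of heavy particles \cite{BCH}. For $\alpha_2>\alpha_1$ they proved non-explosion and unique ergodicity, with an exponential rate if $\kappa_1>0$ and a prefactor depending on the initial point. For $\alpha_2<\alpha_1$ they proved that solutions starting in a wedge explode with positive probability. Their constructions need an exponent in $(\alpha_1/\alpha_2,1)$, or a wedge whose opening closes as $\alpha_2\uparrow\alpha_1$. Neither applies to $\alpha_1=\alpha_2$, and to our knowledge that case has remained open.

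More is known for the ratio $\alpha_2=2\alpha_1$, for which the quadratic part of the planar drift is holomorphic after a rescaling. Gaw\c edzki, Herzog and Wehr \cite{GHW} realized the physical equation as a projection of a linear one and obtained $\rho(z)\sim\rho_*|z|^{-4}$ for its invariant density. Athreya, Kolba and Mattingly \cite{AKM} proved uniform exponential convergence for $a_1=a_2=0$, allowing $\kappa_1=0$. Herzog and Mattingly \cite{HM1,HM2} obtained uniform convergence and sharp moment bounds for drifts with leading term $z^{k}$. Herzog and Nguyen \cite{HN} studied a rough-flow model which contains \eqref{sde}, with other ratios $\alpha_2/\alpha_1$, as an asymptotic subsystem.

Here we determine the behavior of \eqref{sde} for all the parameter values above. We extend uniform convergence and the density asymptotics from $\alpha_2=2\alpha_1$ to the whole range $\alpha_2\ge\alpha_1$, and we find the rate at which explosion disappears at the threshold.

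Section \ref{results} states the results. Section \ref{density} constructs the density and proves non-explosion for almost every initial point. Section \ref{control} completes the proof of ergodicity, and Section \ref{instab} treats $\alpha_2<\alpha_1$. Section \ref{infinity} contains the asymptotic results.

\section{Main Results}\label{results}

Let $b$ be the drift in \eqref{sde} and $\beta_t=(\sqrt{2\kappa_1}B^{(1)}_t,\sqrt{2\kappa_2}B^{(2)}_t)$ the noise. With $\Delta_\kappa=\kappa_1\partial_x^2+\kappa_2\Delta_y$, the generator and its adjoint are
\[
Lu=\Delta_\kappa u+b\cdot\nabla u,\qquad L^*u=\Delta_\kappa u-\dv(bu).
\]
Put $\tau_N=\inf\{t\ge0:|Z_t|\ge N\}$ and let $\tau=\lim_N\tau_N$ be the explosion time. Put $\sigma_R=\inf\{t<\tau:|Z_t|\le R\}$, with $\inf\emptyset=\infty$. We write $P(t,z,A)=P_z\{Z_t\in A,\ t<\tau\}$ and denote the associated semigroup by $P_t$. We also use $\|\mu\|_{TV}=\sup_A|\mu(A)|$, the volume $\omega_n$ of the unit ball of $\R^n$, and the half-space
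\[
H=\{(x,y):x\ge\min(0,a_1/\alpha_1)\}.
\]
The letters $c,C$ denote positive constants which may change from line to line.

The first two theorems give the complete phase diagram.

\begin{theorem}\label{thm1}
If $\alpha_2\ge\alpha_1$, then:
\begin{description}
\item[(1)] $P_z\{\tau<\infty\}=0$ for every $z$.
\item[(2)] There is a unique invariant probability measure $\nu$, and
\[
\sup_z\|P(t,z,\cdot)-\nu\|_{TV}\le Ce^{-ct},\qquad t\ge0.
\]
\end{description}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\alpha_2<\alpha_1$.
\begin{description}
\item[(1)] If $\kappa_1>0$, then $\sup_zP_z\{\tau>t\}\le Ce^{-ct}$ for $t\ge0$.
\item[(2)] If $\kappa_1=0$, then $P_z\{\tau<\infty\}$ equals $0$ for $z\in H$ and lies in $(0,1)$ for $z\notin H$. There is a unique invariant probability measure $\nu$, and
\[
\sup_z\|P(t,z,\cdot)-P_z\{\tau=\infty\}\,\nu\|_{TV}\le Ce^{-ct},\qquad t\ge0.
\]
\end{description}
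\end{theorem}

The next two describe each side of the transition quantitatively.

\begin{theorem}\label{thm3}
If $\alpha_2\ge\alpha_1$ and $\kappa_1>0$, then $\nu$ has a smooth positive density $\rho$. There is a constant $C_*\in(0,\infty)$, depending on the parameters, such that as $|z|\to\infty$, uniformly in the direction,
\[
\rho(z)\sim
\begin{cases}
C_*\big((\alpha_2-\alpha_1)x^2+|y|^2\big)^{-1-\frac{n\alpha_2}{2\alpha_1}},&\alpha_2>\alpha_1,\\[4pt]
C_*\big(\alpha_1x^2+2|y|^2\log|z|\big)^{-1-\frac n2},&\alpha_2=\alpha_1.
\end{cases}
\]
\end{theorem}

The hypothesis $\kappa_1>0$ is necessary: when $\kappa_1=0$, the set $H$ is invariant (Section \ref{instab}) and carries $\nu$.

\begin{theorem}\label{thm4}
Fix all parameters except $\alpha_2$, with $\kappa_1>0$. Let $C_*$ be the constant of Theorem \ref{thm3} for $\alpha_2=\alpha_1$, and set
\[
\theta=\omega_nC_*(1-\alpha_2/\alpha_1)^{n/2}.
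\]
As $\alpha_2\uparrow\alpha_1$, we have $\theta E_z\tau\to1$ locally uniformly in $z$, and $\theta\tau$ converges in $P_z$-distribution to an exponential variable of mean one.
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha_2\ge\alpha_1$ and $\kappa_1>0$.
\begin{description}
\item[(1)] As $R\to\infty$, $\nu\{|z|>R\}$ is asymptotic to $cR^{-1-n(\alpha_2-\alpha_1)/\alpha_1}$ if $\alpha_2>\alpha_1$, and to $cR^{-1}(\log R)^{-n/2}$ if $\alpha_2=\alpha_1$. In particular, for $n=1$ and $p>0$, $\int|z|^pd\nu<\infty$ if and only if $p<\alpha_2/\alpha_1$.
\item[(2)] If $\alpha_2>\alpha_1$, then
\[
(2\alpha_1+n\alpha_2)\int x\,d\nu=a_1+na_2+\int\frac{\kappa_1(\partial_x\rho)^2+\kappa_2|\nabla_y\rho|^2}{\rho}\,dz.
\]
\end{description}
\end{corollary}

Part (2) is an entropy balance of the kind used in \cite{BBP}. It shows that $\int x\,d\nu>0$ whenever $a_1=a_2=0$, a sign for which numerical evidence is given in \cite[Section 3]{HN}.

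We will see in Stage 0 that one may assume $\alpha_1=1$ and $\alpha_2=\lambda$. With this normalization, the proofs rest on two lemmas. Their constants are uniform for $\lambda$ in compact subsets of the stated ranges.

\begin{lemma}\label{lemm}
For $\lambda\ge1/2$ there is a smooth function $m>0$ such that:
\begin{description}
\item[(1)] $|L^*m|+|\nabla m|\le Cm$.
\item[(2)] If $\lambda\ge1$, then $R\int_{|z|\ge R}m\,dz\to0$ as $R\to\infty$.
\end{description}
\end{lemma}

\begin{lemma}\label{lemf}
Let $\lambda>0$ and $f(z)=x(1+x^2+|y|^2/2)^{-3/4}$. Then $b\cdot\nabla f$ and $Lf$ are both at least $c|z|^{1/2}-C$. Moreover, there is $R_0\ge2$ such that $Lf\ge0$ for $|z|\ge R_0$ and
\begin{equation}\label{return}
\sup_zE_z[\sigma_R\wedge\tau]\le C/R,\qquad R\ge R_0.
\end{equation}
\end{lemma}

We call $m$ a \emph{Lyapunov density}. It rules out explosion, while the bounded function $f$ brings back every path that does not explode.

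\section{Existence of a Lyapunov Density}\label{density}

We proceed in three stages.
\begin{description}
\item[Stage 0:] Normalization and pathwise estimates.
\item[Stage 1:] Proofs of Lemmas \ref{lemm} and \ref{lemf}.
\item[Stage 2:] Time reversal and non-explosion.
\end{description}

\subsection{Stage 0}

The process $(\alpha_1X,\sqrt{\alpha_1}\,Y)$ solves \eqref{sde} with $(\alpha_1,\alpha_2,\kappa_1,\kappa_2)$ replaced by $(1,\lambda,\alpha_1^2\kappa_1,\alpha_1\kappa_2)$, where $\lambda=\alpha_2/\alpha_1$. The four theorems are invariant under this change, and so are $\tau$ and the critical constant $C_*$. From now on $\alpha_1=1$ and $\alpha_2=\lambda$.

The noise is additive, so $Z-\beta$ solves an ordinary differential equation for each continuous path $\beta$. Hence $|Z_t|\to\infty$ as $t\uparrow\tau$ if $\tau<\infty$. Also, the set of data $(z,\lambda,\beta)$ with $\tau>t$ is open, and on it the path $Z|_{[0,t]}$ depends continuously on the data. It follows that $P_z\{\tau_N\le t\}$ is upper semicontinuous in $z$, and that $P(t,z,U)$ is lower semicontinuous in $z$ for open $U$. Furthermore, $P(t,z,U)>0$ as soon as one path in the support of $\beta$ leads from $z$ into $U$ at time $t$.

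\begin{lemma}\label{path}
\textbf{(1)} On $\{\tau<\infty\}$, $X_t\to-\infty$ as $t\uparrow\tau$.

\textbf{(2)} There is a function $q(\delta)$, independent of $\lambda$ and tending to $0$ as $\delta\to0$, such that whenever $x\ge1$,
\[
P_z\{\tau>\delta\text{ and }X_t>0\text{ for all }t\le\delta\}\ge1-q(\delta).
\]
\end{lemma}

\begin{proof}
Let $\tau<\infty$ and suppose first that $X\ge-M$ on $[0,\tau)$, with $M>0$. Put $\bar Y=Y-\beta^{(2)}$. Whenever $|\bar Y|\ge2\sup_{[0,\tau]}|\beta^{(2)}|$ we have $0\le\bar Y\cdot Y\le\frac32|\bar Y|^2$, so
\[
\tfrac{d}{dt}|\bar Y|^2=2(a_2-\lambda X)\,\bar Y\cdot Y\le3(|a_2|+\lambda M)|\bar Y|^2.
\]
Thus $Y$ is bounded. Then the drift of $X$ is bounded above, so $X$ is bounded, a contradiction.

In any strip $k\le x\le k+1$ the drift of $X$ is at least $-C_k$. A downward crossing of the strip during $[s,t]$ therefore forces
\begin{equation}\label{cross}
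1\le C_k(t-s)+|\beta^{(1)}_t-\beta^{(1)}_s|.
\end{equation}
By uniform continuity of $\beta$, each strip is crossed finitely often before a finite $\tau$. Since $X$ is unbounded below, (1) follows. For (2), note that by (1) the complementary event requires a crossing with $k=0$ before time $\delta$. By \eqref{cross} we may take $q(\delta)=P\{C_0\delta+2\sup_{t\le\delta}|\beta^{(1)}_t|\ge1\}$.
\end{proof}

\subsection{Stage 1}

Write $v=|y|^2$. On functions of $(x,v)$, the quadratic part of $b\cdot\nabla$ acts as
\[
Q=(v-x^2)\partial_x-2\lambda xv\,\partial_v.
\]

\begin{proof}[Proof of Lemma \ref{lemm}]
Define
\begin{equation}\label{defm}
\ell(v)=\frac1\lambda\int_1^{1+v}t^{\frac1\lambda-2}dt,\qquad F=1+x^2+(1+v)\ell(v),\qquad m=F^{-1-\frac{n\lambda}2}.
\end{equation}
Thus $\ell=\log(1+v)$ if $\lambda=1$, and $\ell=((1+v)^{1/\lambda-1}-1)/(1-\lambda)$ otherwise. In all cases $\lambda(1+v)\ell'=1+(1-\lambda)\ell$. Hence $\partial_vF=(1+\ell)/\lambda$, and
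\begin{equation}\label{QF}
QF=2x(v-x^2)-2xv(1+\ell)=-2xF+2x(1+\ell).
\end{equation}
Since $\ell$ is increasing and $\ell(1)\ge c$, we have $F\ge c(1+|z|^2)$. Since $\lambda\ge1/2$, we have $\ell\le2v$, so $(1+\ell)^2\le4F$. The last term of \eqref{QF} is therefore $O(F)$. From $\nabla_yF=2(1+\ell)y/\lambda$ and $v\ell'\le C(1+\ell)$ we also get
\[
|x\partial_xF|+|y\cdot\nabla_yF|+|\nabla F|+|\nabla^2F|\le CF.
\]
Consequently $\psi=\log F$ satisfies
\begin{equation}\label{psi}
b\cdot\nabla\psi=-2x+O(1),\qquad|y\cdot\nabla_y\psi|+|\nabla\psi|+|\nabla^2\psi|\le C.
\end{equation}
Now $\dv b=a_1+na_2-(2+n\lambda)x$, so the unbounded terms cancel in
\[
\frac{L^*m}{m}=\frac{\Delta_\kappa m}{m}+\Big(1+\frac{n\lambda}2\Big)b\cdot\nabla\psi-\dv b=O(1).
\]
This proves (1). For (2), write
\[
R\int_{|z|\ge R}m\,dz=\int_{|\zeta|\ge1}R^{n+2}m(R\zeta)\,d\zeta.
\]
For $R\ge1$ the integrand is at most $CR^{-n(\lambda-1)}|\zeta|^{-n-2}$, and $|\zeta|^{-n-2}$ is integrable on $\{|\zeta|\ge1\}\subset\R^{n+1}$. This settles $\lambda>1$. If $\lambda=1$, then $\ell(v)\to\infty$ as $v\to\infty$, so the integrand tends to zero off the $x$-axis and dominated convergence applies.
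\end{proof}

\begin{proof}[Proof of Lemma \ref{lemf}]
With $D=1+x^2+v/2$ we have $QD=-2x^3+(2-\lambda)xv$, and
\[
Qf=D^{-7/4}\Big[\tfrac12(x^2-v)^2+\tfrac{3\lambda}4x^2v+v-x^2\Big].
\]
Since $|z|^4=(x^2-v)^2+4x^2v$, this gives $Qf\ge c|z|^{1/2}-C$. Moreover $|f|<1$ and
\begin{equation}\label{fb}
|f|\le C(1+|z|)^{-1/2},\qquad|\nabla f|\le C(1+|z|)^{-3/2},\qquad|\nabla^2f|\le C,
\end{equation}
so $b\cdot\nabla f-Qf$ and $\Delta_\kappa f$ are bounded. Choose $R_0$ so that $Lf\ge c|z|^{1/2}$ for $|z|\ge R_0$. For $|z|>R\ge R_0$, Dynkin's formula and \eqref{fb} give
\[
cR^{1/2}E_z[\sigma_R\wedge\tau_N\wedge t]\le CR^{-1/2}.
\]
Letting $N,t\to\infty$ yields \eqref{return}.
\end{proof}

\subsection{Stage 2}

Let $\hat Z$ solve $d\hat Z=-b(\hat Z)\,dt+d\beta$. Objects attached to $\hat Z$ carry a hat. The reflected process $(-\hat X,\hat Y)$ solves \eqref{sde} with $(a_1,a_2)$ replaced by $(-a_1,-a_2)$. \emph{Every result about $Z$ therefore applies to the reflection of $\hat Z$.}

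For $\lambda\ge1/2$ and $t<\hat\tau$, set
\[
W_t=\frac{m(\hat Z_t)}{m(\hat Z_0)}\exp\Big(-\int_0^t\dv b(\hat Z_s)\,ds\Big).
\]
By It\^o's formula,
\[
dW=W\Big(\frac{L^*m}{m}(\hat Z)\,dt+\nabla\log m(\hat Z)\cdot d\beta\Big),\qquad W_0=1.
\]
The coefficients are bounded by Lemma \ref{lemm}. We extend $W$ to all times by setting them to zero after $\hat\tau$. The usual estimates for linear equations then give, uniformly in the starting point $w$,
\begin{equation}\label{W}
\hat E_wW_t\le e^{Ct}\quad(t\ge0),\qquad\hat E_w\sup_{s\le t}|W_s-1|^2\le Ct\quad(t\le1).
\end{equation}
It\^o's formula also shows the following.
\begin{itemize}
\item[($*$)] If $L^*(km)=0$ on an open set, then $W_tk(\hat Z_t)$ is a local martingale until $\hat Z$ leaves that set.
\end{itemize}

\begin{lemma}\label{dual}
If $\lambda\ge1/2$, then $\int mP_t\varphi\,dz\le e^{Ct}\int m\varphi\,dz$ for every Borel $\varphi\ge0$.
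\end{lemma}

\begin{proof}
Fix the path $\beta$. On the open set where $\tau>t$, the map $z\mapsto Z_t$ is a $C^1$ diffeomorphism onto its image, with Jacobian $\exp\int_0^t\dv b(Z_s)\,ds$. The path $s\mapsto Z_{t-s}$ solves the equation of $\hat Z$ with noise $\beta_{t-s}-\beta_t$, which has the law of $\beta$. The image is exactly the set of points from which this reversed solution exists up to time $t$. Changing variables and taking expectations,
\[
\int mP_t\varphi\,dz=\int\varphi(w)\,m(w)\,\hat E_w[W_t;\ t<\hat\tau]\,dw.
\]
Now use \eqref{W}.
\end{proof}

\begin{proposition}\label{ae}
If $\lambda\ge1$, then $P_z\{\tau<\infty\}=0$ for Lebesgue almost every $z$.
\end{proposition}

\begin{proof}
Let $\chi_R(z)=\chi_1(z/R)$, where $\chi_1$ is smooth, radially nonincreasing, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. For $R\ge1$ we have $|L\chi_R|\le CR\,\mathbf 1_{\{|z|\ge R\}}$. Dynkin's formula gives $P_t\chi_R=\chi_R+\int_0^tP_sL\chi_R\,ds$, so
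\[
P_z\{\tau\le t\}\le1-\chi_R(z)+\int_0^tP_s|L\chi_R|(z)\,ds.
\]
By Lemma \ref{dual},
\[
\int P_z\{\tau\le t\}\,m(z)\,dz\le(1+Cte^{Ct}R)\int_{|z|\ge R}m\,dz.
\]
The right side tends to zero as $R\to\infty$ by Lemma \ref{lemm} (2).
\end{proof}

\section{Regularity and Controllability}\label{control}

\subsection{Regularity}

We use H\"ormander's theorem \cite{Ho} in the form given in \cite{IK}. Suppose that a diffusion has smooth coefficients, and that its noise fields, together with their iterated brackets with the drift and noise fields, span the tangent space at every point. Then the process, killed at explosion, has a density $p(t,z,w)$ which is jointly smooth for $t>0$. The condition holds here because $\kappa_2>0$ and $[\partial_{y_1},[\partial_{y_1},b]]=2\partial_x$.

\begin{proof}[Proof of Theorem \ref{thm1} (1)]
For every $z$ and $\delta>0$, Proposition \ref{ae} gives
\[
P_z\{\delta<\tau<\infty\}=\int p(\delta,z,w)P_w\{\tau<\infty\}\,dw=0.
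\]
Since $\tau>0$, it suffices to let $\delta\to0$.
\end{proof}

\subsection{Controllability}

\begin{lemma}\label{steer}
We have $P(1,z,U)>0$ for every open set $U$ which meets $\{(x',y'):x'>x+a_1^2/4\}$. If $\kappa_1>0$, this holds for every nonempty open $U$.
\end{lemma}

\begin{proof}
If $\kappa_1>0$, every continuous path starting at $z$ is produced by some noise path. If $\kappa_1=0$, we can still prescribe any continuous path $y(t)$ starting at $y$, and then $\dot x=a_1x-x^2+|y|^2$. Take $(x',y')\in U$ with $x'>x+a_1^2/4$ and let $x(t)=x+t(x'-x)$. Then $\dot x-a_1x+x^2>0$, so we may take $y(t)$ to be the square root of this quantity times a fixed unit vector. Modify $y(t)$ by linear interpolation on $[0,\epsilon]$ and $[1-\epsilon,1]$ so that it starts at $y$ and ends at $y'$. This changes $|y(\cdot)|^2$ by $O(\epsilon)$ in $L^1$. The new solution therefore ends within $O(\epsilon)$ of $(x',y')$.
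\end{proof}

\begin{proposition}\label{doeblin}
Let $\lambda>0$ and let $S$ be a nonempty closed set with $P(t,z,S)=1$ for all $z\in S$ and $t\ge0$.
\begin{description}
\item[(1)] For each $t>0$, the laws $P(t,z,\cdot)$, $z\in S$, are tight.
\item[(2)] There is a unique invariant probability measure $\nu$ on $S$, and $\|P(t,z,\cdot)-\nu\|_{TV}\le Ce^{-ct}$ for all $z\in S$.
\end{description}
\end{proposition}

\begin{proof}
By \eqref{return} and the strong Markov property, for $z\in S$ and $R\ge R_0$,
\[
P_z\{|Z_t|\ge N\}\le\frac C{Rt}+\sup_{w\in S,\,|w|\le R}P_w\{\tau_N\le t\}.
\]
The functions under the supremum are upper semicontinuous and decrease to zero as $N\to\infty$. By Dini's theorem the supremum tends to zero. This proves (1).

Choose a compact $K$ with $P(1,z,K)\ge1/2$ for $z\in S$, and a point $z_*$ with $x_*>\max_Kx+a_1^2/4$. By Lemma \ref{steer}, $p(1,z_*,\cdot)$ is not identically zero. Hence $p(1,\cdot,\cdot)\ge c$ on $U\times U'$ for some open balls $U\ni z_*$ and $U'$. By Lemma \ref{steer} and lower semicontinuity, $\inf_KP(1,\cdot,U)>0$. Therefore
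\[
P(3,z,dw)\ge c\,\mathbf 1_{U'}(w)\,dw\qquad\text{for all }z\in S.
\]
This is Doeblin's condition. It makes $P_3$ a strict contraction in total variation on the probability measures on $S$. If $\nu$ is the fixed point, then $\nu P_t$ is also fixed, so $\nu$ is invariant and (2) follows.
\end{proof}

Taking $S=\R^{n+1}$ proves Theorem \ref{thm1} (2).

\section{Instabilities}\label{instab}

In this section $\lambda<1$.

\subsection{An Explosive Cone}

The next lemma is a pathwise version, in any dimension, of the wedge argument in \cite[Section 5]{BHW}.

\begin{lemma}\label{cone}
Let $\gamma>0$ satisfy $\gamma^2<1-\lambda$, and put $A=\{x<-M,\ |y|<\gamma|x|\}$. If $M$ is large, then $\inf_{z\in A}P_z\{\tau\le1\}>0$.
\end{lemma}

\begin{proof}
Work on the event $\{\sup_{t\le1}|\beta_t|\le1\}$, which has positive probability. Write $Z-\beta=(-r,\bar y)$. While this point lies in the closure of $A$ and $t\le1$,
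\[
\dot r=r^2-|\bar y|^2+O(r),\qquad\dot{\bar y}=\lambda r\bar y+O(r),
\]
with constants independent of $M\ge1$. For large $M$ it follows that $\dot r\ge cr^2$, and that on the boundary $|\bar y|=\gamma r$,
\[
\tfrac d{dt}(|\bar y|-\gamma r)=-\gamma(1-\gamma^2-\lambda)r^2+O(r)<0.
\]
So the point stays in $A$, and $r$ blows up by time $1/(cM)\le1$.
\end{proof}

\subsection{Explosion Probabilities}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $K=\{|z|\le R_0\}$. By \eqref{return} there is $t_0$ such that $P_z\{\sigma_{R_0}\wedge\tau\le t_0\}\ge1/2$ for all $z$.

(1) By Lemma \ref{steer} and lower semicontinuity, $\inf_KP(1,\cdot,A)>0$. Together with Lemma \ref{cone}, this gives $\inf_zP_z\{\tau\le t_0+2\}>0$. Iterating with the Markov property proves the claim.

(2) Here $\dot X\ge a_1X-X^2$, and the right side vanishes at $\min(0,a_1)$. By comparison, a solution starting in $H$ stays in $H$; this is true for every $\lambda$. By Lemma \ref{path} (1), such a solution does not explode. Proposition \ref{doeblin} with $S=H$ provides $\nu$.

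Let $\sigma_H$ be the entrance time of $H$. Lemma \ref{steer} shows that $P(1,z,\operatorname{int}H)>0$ for every $z$, so $P_z\{\tau=\infty\}>0$. Arguing as in (1), we also get $\sup_zP_z\{\sigma_H\wedge\tau>t\}\le Ce^{-ct}$. The strong Markov property at $\sigma_H$ now gives
\[
\|P(t,z,\cdot)-P_z\{\tau=\infty\}\nu\|_{TV}\le2P_z\{\sigma_H\wedge\tau>t/2\}+Ce^{-ct/2}.
\]
This is the stated bound. It implies that every invariant probability measure is a multiple of $\nu$, hence equal to $\nu$.

Finally, let $z\notin H$. The solution of $\dot x=a_1x-x^2$ started at $x$ decreases to $-\infty$, so it is below $-M$ at some time $t_1$. Steer $y(t)$ to $0$ in a sufficiently short time and hold it there. The resulting path is in $A$ at time $t_1$. Thus $P(t_1,z,A)>0$, and $P_z\{\tau<\infty\}>0$ by Lemma \ref{cone}.
\end{proof}

\section{Behavior at Infinity}\label{infinity}

\subsection{Entrance from Infinity}

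We first show that all distant initial points behave alike.

\begin{proposition}\label{entrance}
Let $\lambda\ge1$ and $t>0$. For every bounded continuous $\varphi$, the function $P_t\varphi(z)$ has a limit as $|z|\to\infty$.
\end{proposition}

\begin{proof}
By Proposition \ref{doeblin} (1) we may assume $\varphi\in C_c^\infty$. Let $R\ge R_0$, $\sigma=\sigma_R$ and $z_R=(R,0)$.

\emph{Step 1. We claim that for every $\eta>0$,}
\begin{equation}\label{loc}
\lim_{R\to\infty}\limsup_{|z|\to\infty}P_z\{|Z_\sigma-z_R|>\eta\}=0.
\end{equation}
Let $g=vF^{-\lambda}$. Then $g\to0$ at infinity. Indeed, $g\le C|z|^{2-2\lambda}$ if $\lambda>1$, and $g\le\min(1/\ell(v),v/x^2)$ if $\lambda=1$. We have $Lv=2(a_2-\lambda x)v+2n\kappa_2$. By \eqref{psi},
\[
LF^{-\lambda}=(2\lambda x+O(1))F^{-\lambda},\qquad\nabla_yv\cdot\nabla_yF^{-\lambda}=O(F^{-\lambda}).
\]
Hence $Lg\le Cg+CF^{-\lambda}$. Before time $\sigma$ we have $F(Z)\ge cR^2$, so Dynkin's formula, Fatou's lemma and \eqref{return} give, for $|z|>R$,
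\[
E_z[e^{-C\sigma}g(Z_\sigma)]\le g(z)+CR^{-2\lambda-1}.
\]
Since $\ell\le\log(1+v)$ for $\lambda\ge1$, we have $F(Z_\sigma)\le CR^2\log R$. Therefore
\[
\limsup_{|z|\to\infty}E_z[e^{-C\sigma}|Y_\sigma|^2]\le C(\log R)^\lambda/R.
\]
As $E_z\sigma\le C/R$, this shows that $Y_\sigma\to0$ in probability in the iterated limit of \eqref{loc}.

Because $|Z_\sigma|=R$, it remains to exclude $X_\sigma<0$. By Lemma \ref{lemf}, $f(Z_\sigma)\ge f(z)+I$, where $I=\int_0^\sigma\nabla f(Z)\cdot d\beta$. By \eqref{fb} and \eqref{return}, $E_zI^2\le CR^{-4}$. On $\{X_\sigma<0,\ |Y_\sigma|\le1\}$ we have $f(Z_\sigma)\le-cR^{-1/2}$, while $f(z)\to0$. By Chebyshev's inequality, this event has probability at most $CR^{-3}$ for large $|z|$. This proves \eqref{loc}.

\emph{Step 2. The function $P_t\varphi$ is uniformly continuous on $\{x\ge1\}$.}
For $x\ge1$ and $r\ge R_0$, Lemma \ref{path} (2), \eqref{return} and the strong Markov property at $\sigma_r$ give
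\[
P_z\Big\{\inf_{s\le t}X_s<-M\Big\}\le q(\delta)+\frac C{r\delta}+\sup_{|w|\le r}P_w\{\tau_M\le t\}.
\]
Choosing first $\delta$, then $r$, then $M$, we see that the left side is at most some $\epsilon_M\to0$, uniformly on $\{x\ge1\}$.

Let $Z,Z'$ start in this half-space and be driven by the same noise. Put $\Lambda=\frac\lambda2(X-X')^2+|Y-Y'|^2$. The mixed terms cancel in its derivative:
\[
\dot\Lambda=\lambda(a_1-X-X')(X-X')^2+\big(2a_2-\lambda(X+X')\big)|Y-Y'|^2.
\]
So $\dot\Lambda\le C(1+M)\Lambda$ while $X,X'\ge-M$. Hence
\[
|P_t\varphi(z)-P_t\varphi(z')|\le Ce^{C(1+M)t}\|\nabla\varphi\|_\infty|z-z'|+4\epsilon_M\|\varphi\|_\infty,
\]
which proves the claim.

\emph{Step 3.} By the strong Markov property and Dynkin's formula,
\[
|P_t\varphi(z)-E_zP_t\varphi(Z_\sigma)|=|E_z[\varphi(Z_t)-\varphi(Z_{t+\sigma})]|\le C\|L\varphi\|_\infty/R.
\]
With Steps 1 and 2, this gives
\[
\lim_{R\to\infty}\limsup_{|z|\to\infty}|P_t\varphi(z)-P_t\varphi(z_R)|=0.
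\]
Thus $P_t\varphi$ satisfies the Cauchy criterion at infinity.
\end{proof}

\subsection{Occupation Densities}

For the rest of the paper $\kappa_1>0$, so $L$ is elliptic. We use Harnack's inequality, interior gradient estimates and the maximum principle, as in \cite{GiT}.

Let $\lambda\ge1/2$ and $\epsilon\in[0,1]$, with $\epsilon>0$ or $\lambda<1$. For a starting point $z$, the measure
\[
A\mapsto E_z\int_0^\tau e^{-\epsilon t}\mathbf 1_A(Z_t)\,dt
\]
has finite mass $T$; when $\epsilon=0$ this follows from Theorem \ref{thm2}. Let $\Gamma$ be its density.

\begin{lemma}\label{green}
On $\{w\ne z\}$, $\Gamma$ is smooth and positive and satisfies $L^*\Gamma=\epsilon\Gamma$. There is $R_1$ such that for $R\ge\max(R_1,|z|+1)$:
\begin{description}
\item[(1)] $\Gamma/T$ and its gradient are bounded on $\{|w|=R\}$ by a constant $C_R$.
\item[(2)] $\displaystyle\sup_{|w|\ge R}\Gamma/m\le(1+CR^{-1/2})\max_{|w|=R}\Gamma/m$.
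\end{description}
The constants do not depend on $z$ or $\epsilon$, and are locally uniform in $\lambda$.
\end{lemma}

\begin{proof}
Define $\Gamma_N$ in the same way, with $\tau_N$ in place of $\tau$. This is the Dirichlet Green function of $L-\epsilon$ in the ball of radius $N$. Away from $z$ it is smooth up to the boundary and solves $L^*\Gamma_N=\epsilon\Gamma_N$, and it vanishes on $|w|=N$. The functions $\Gamma_N$ increase to $\Gamma$ and have integrals at most $T$. Harnack's inequality and interior estimates give the first assertion and (1).

For (2), consider the positive function $U=(1+f)m$. By Lemmas \ref{lemm} and \ref{lemf} and \eqref{fb},
\begin{align*}
L^*U&=(1+f)L^*m+m(\Delta_\kappa f-b\cdot\nabla f)+2\kappa_1\partial_xm\,\partial_xf+2\kappa_2\nabla_ym\cdot\nabla_yf\\
&\le m\,(C-c|w|^{1/2}).
\end{align*}
This is nonpositive for $|w|\ge R_1$ if $R_1$ is large. On $R<|w|<N$, the ratio $\Gamma_N/U$ therefore solves an elliptic equation whose zeroth-order coefficient $(L^*U-\epsilon U)/U$ is nonpositive. By the maximum principle, $\Gamma_N/U\le\max_{|w|=R}\Gamma/U$ there. Let $N\to\infty$ and use $|f|\le CR^{-1/2}$.
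\end{proof}

\subsection{The Invariant Density}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $L^*\nu=0$, elliptic regularity and Harnack's inequality show that $\nu$ has a smooth positive density $\rho$. Put $h=\rho/m$.

Apply Lemma \ref{green} with $z=0$ and $\epsilon>0$, so that $T=1/\epsilon$. It gives $\epsilon\Gamma\le Cm$ outside a fixed ball, with $C$ independent of $\epsilon$. By Theorem \ref{thm1}, $\epsilon\Gamma\to\rho$ in $L^1$ as $\epsilon\to0$. Hence $h$ is bounded.

The process $\hat Z$ does not explode, by Theorem \ref{thm1}. By ($*$), $W_th(\hat Z_t)$ is a local martingale, and by \eqref{W} it is a martingale on $[0,1]$. Thus
\begin{equation}\label{FK}
h(w)=\hat E_w[W_th(\hat Z_t)],\qquad\|h-\hat P_th\|_\infty\le C\sqrt t\,\|h\|_\infty,\qquad t\le1.
\end{equation}
By Proposition \ref{entrance}, each $\hat P_th$ has a limit at infinity. Therefore so does their uniform limit $h$.

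To see that this limit is positive, use \eqref{W} to fix $t>0$ with $\hat P_w\{W_t\ge1/2\}\ge3/4$ for all $w$. By Proposition \ref{doeblin} (1), there is a compact $K$ with $\hat P_w\{\hat Z_t\in K\}\ge3/4$ for all $w$. Then \eqref{FK} gives $h\ge\frac14\min_Kh>0$ everywhere.

It remains to identify $m$ at infinity. If $\lambda>1$, then $\ell(v)\to1/(\lambda-1)$ as $v\to\infty$, so $F\sim x^2+|y|^2/(\lambda-1)$. If $\lambda=1$, then $F\sim x^2+2|y|^2\log|z|$. Indeed, $\log(1+v)\sim2\log|z|$ where $|y|\ge|z|/\log|z|$, and elsewhere both expressions are asymptotic to $x^2$. In particular, $C_*=\lim_{|z|\to\infty}h(z)$ when $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We work in the original variables.

(1) For $\alpha_2>\alpha_1$ the claim follows from Theorem \ref{thm3} by homogeneity. For $\alpha_2=\alpha_1$, substitute $x=R\xi$ and $y=Ru/\sqrt{2\log R}$. For large $R$, the new domain lies in $\{\xi^2+|u|^2>1\}$ and the new integrand is dominated by a multiple of $(\alpha_1\xi^2+|u|^2)^{-1-n/2}$. Hence
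\[
R(2\log R)^{n/2}\,\nu\{|z|>R\}\to C_*\int_{|\xi|>1}\int_{\R^n}(\alpha_1\xi^2+|u|^2)^{-1-n/2}\,du\,d\xi.
\]

(2) Since $L^*\rho=0$,
\[
L^*(\rho\log\rho)=\frac{\kappa_1(\partial_x\rho)^2+\kappa_2|\nabla_y\rho|^2}\rho+\rho\dv b.
\]
Integrate against the cutoff $\chi_R$ from Proposition \ref{ae}. By Theorem \ref{thm3}, the left side gives
\[
\int\rho\log\rho\,L\chi_R\,dz=O(R^{-n(\lambda-1)}\log R)\to0.
\]
The two terms on the right converge by monotone and dominated convergence, respectively. Finally, $\dv b=a_1+na_2-(2\alpha_1+n\alpha_2)x$.
\end{proof}

\subsection{The Explosion Time near the Critical Point}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $1/2\le\lambda<1$ and take $\epsilon=0$ in Lemma \ref{green}, so that $T=E_z\tau$. Put $\mu(dw)=T^{-1}\Gamma(w)\,dw$ and $k=\Gamma/(Tm)$. These objects, like $m$ and $P_t$, depend on $\lambda$. The symbols $\nu$, $\rho$ and $h$ refer to $\lambda=1$, so that $h\to C_*$ at infinity. All limits $\lambda\uparrow1$ below are uniform for $z$ in a fixed compact set.

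\emph{Step 1. For each large $R$, $k\to h$ uniformly on $\{|w|=R\}$.}
The critical process does not explode. By the continuous dependence noted in Stage 0, $P_w\{\tau\le t\}\to0$ locally uniformly in $w$, and so $T\to\infty$. For the same reason, if $\varphi$ is bounded and continuous, then $P_t\varphi$ converges locally uniformly to its critical counterpart.

Dynkin's formula for $f$ and Lemma \ref{lemf} give
\begin{equation}\label{tight}
\int|w|^{1/2}\mu(dw)\le C+C/T,
\end{equation}
so the measures $\mu$ are tight as $\lambda\uparrow1$. The Markov property gives $\|\mu P_t-\mu\|_{TV}\le t/T$. Every limit point of $\mu$ is thus invariant for the critical process, and hence equals $\nu$. Lemma \ref{green} (1), applied to all radii near $R$, makes the densities $\Gamma/T$ equicontinuous near the sphere. They therefore converge uniformly to $\rho$ there. Since $m$ depends continuously on $\lambda$, the claim follows.

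\emph{Step 2. For each $\eta>0$ there is $R$ such that, for $\lambda$ close to $1$,}
\begin{equation}\label{kb}
|k-C_*|\le\eta\quad\text{on }\{x\le-R\}.
\end{equation}
Fix $\eta'\in(0,\min(1,C_*))$. If $R$ is large and $\lambda$ is then close to $1$, Step 1 gives $|k-C_*|\le\eta'$ on $\{|w|=R\}$. By Lemma \ref{green} (2),
\[
k\le(1+CR^{-1/2})(C_*+\eta')\quad\text{on }\{|w|\ge R\}.
\]
For the lower bound, start $\hat Z$ at a point $w\in\{x\le-R\}$, whose reflection lies in $\{x\ge1\}$. By Lemma \ref{path} (2) and \eqref{return},
\[
\hat P_w\{\hat\sigma_R>\delta\}\le q(\delta)+C/(R\delta).
\]
Apply optional stopping to the nonnegative local martingale in ($*$), and use \eqref{W}. For $\delta\le1$ this gives
\begin{align*}
k(w)&\ge\hat E_w\big[W_{\hat\sigma_R}k(\hat Z_{\hat\sigma_R});\ \hat\sigma_R\le\delta\big]\\
&\ge(C_*-\eta')(1-\eta')\Big(1-q(\delta)-\frac C{R\delta}-\frac{C\delta}{\eta'^2}\Big).
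\end{align*}
Choosing $\eta'$, then $\delta$, then $R$ proves \eqref{kb}.

\emph{Step 3. The flux to infinity.}
Fix $\lambda<1$ for which \eqref{kb} holds. By \eqref{defm}, $F\ge c_\lambda(x^2+|y|^{2/\lambda})$, and as $|x|\to\infty$,
\[
F(x,|x|^\lambda u)/x^2\to1+|u|^{2/\lambda}/(1-\lambda).
\]
Substituting $y=|x|^\lambda u$ and using dominated convergence, we obtain
\begin{equation}\label{flux}
x^2\int m\,dy\to J,\qquad\int|y|^2m\,dy=O(|x|^{2\lambda-2}).
\end{equation}
The second integral is finite because $\lambda<1$. In polar coordinates,
\begin{align*}
J&=\int_{\R^n}\Big(1+\frac{|u|^{2/\lambda}}{1-\lambda}\Big)^{-1-\frac{n\lambda}2}du\\
&=(1-\lambda)^{\frac{n\lambda}2}\,\frac{n\lambda\omega_n}2\int_0^\infty\frac{s^{\frac{n\lambda}2-1}}{(1+s)^{1+\frac{n\lambda}2}}\,ds=\omega_n(1-\lambda)^{\frac{n\lambda}2}.
\end{align*}

Let $\phi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $r>\max(R,|z|)$ put $\phi_r(x,y)=\phi(-x/r)$. Then
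\[
L\phi_r=\frac{x^2-|y|^2-a_1x}{r}\,\phi'(-x/r)+\frac{\kappa_1}{r^2}\,\phi''(-x/r).
\]
By \eqref{kb} and \eqref{flux}, $L\phi_r$ is integrable against $\Gamma$. By Theorem \ref{thm2} (1) and Lemma \ref{path} (1), $\phi_r(Z_{\tau_N})\to1$ almost surely as $N\to\infty$. Dynkin's formula therefore gives
\[
1=T\int(L\phi_r)\,k\,m\,dw.
\]
Now let $r\to\infty$. By \eqref{flux}, the nonnegative term $x^2\phi'(-x/r)/r$ has $m$-integral tending to $J$, and the other terms of $L\phi_r$ tend to zero in $L^1(m)$. With \eqref{kb}, this yields
\[
(C_*-\eta)J\le1/T\le(C_*+\eta)J.
\]
Since $\eta$ is arbitrary and $J\sim\omega_n(1-\lambda)^{n/2}$ as $\lambda\uparrow1$, we conclude that $\theta E_z\tau\to1$ locally uniformly.

\emph{Step 4. The limit law.}
Let $u_j(z)=\theta^jE_z\tau^j/j!$. By \eqref{return}, $E_z\tau\le C+\sup_{|w|\le R_0}E_w\tau$, so $u_1$ is bounded uniformly in $z$ as $\lambda\uparrow1$. The identity $\tau^j=j\int_0^\tau(\tau-t)^{j-1}dt$ and the Markov property give Kac's moment formula
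\[
u_j(z)=u_1(z)\int u_{j-1}\,d\mu.
\]
By induction and \eqref{tight}, each $u_j$ stays bounded and tends to $1$ locally uniformly. Thus $E_z(\theta\tau)^j\to j!$ for all $j$. The exponential law is determined by its moments, which completes the proof.
\end{proof}

\section{Conclusions}

Equation \eqref{sde} is nonexplosive from every initial point if and only if $\alpha_2\ge\alpha_1$, and it is then uniformly ergodic. One quantity governs the transition: the flux of the density \eqref{defm} through a distant boundary. This flux decays like a power of the distance when $\alpha_2>\alpha_1$, and like a power of its logarithm when $\alpha_2=\alpha_1$. For $\alpha_2$ slightly below $\alpha_1$ it has the positive limit $J$. With nondegenerate noise, $C_*J$ is then the explosion rate to leading order, so the tail of the critical invariant measure determines the lifetime of nearby explosive systems.

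We have not computed $C_*$ in closed form. We also have not treated the full rough-flow model of \cite{HN}, although Corollary \ref{cor} (2) supplies, for all H\"older exponents, the sign on which the heuristic picture given there depends.

\end{document}
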